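\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Neumann ground states in a strongly nonlocal regime]{Nondegeneracy, uniqueness and location\\ of subcritical and critical Neumann ground states\\ in a strongly nonlocal regime}
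\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ground states for the fractional Laplacian of order~$2s$ in the halfspace, with nonlocal Neumann conditions. When~$s$ is below a threshold depending only on the dimension, we prove that they are nondegenerate and unique up to symmetries. This holds for the Schr\"odinger equation with every subcritical exponent, and for the critical Sobolev equation.

We also show that the classical picture of half a spike centered on the boundary breaks down. The ground state is a complete spike, whose distance from the boundary exceeds its width by a factor exponentially large in~$1/s$. We compute the exact rate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Spike solutions of singularly perturbed elliptic equations are modeled on a limit profile, and their fine analysis starts from the uniqueness and nondegeneracy of this profile. For interior spikes, the profile is the ground state in~$\R^n$. It is understood thanks to~\cite{Kw} for the Laplacian, and to~\cite{AT,FL,FV,FLS} for the fractional Laplacian.

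Under Neumann conditions, the relevant profile is the ground state in the halfspace. For the Laplacian, an even reflection shows that it is one half of the ground state in~$\R^n$, with its peak on the boundary. The theory of Ni and Takagi~\cite{NT1,NT2} rests on this fact. For the nonlocal Neumann condition of Dipierro, Ros-Oton and Valdinoci~\cite{DRV} there is no reflection principle, and the ground state in the halfspace is a new object.

Its existence is now known for all~$s\in(0,1)$. The subcritical case is due to Dipierro, Medina and Valdinoci~\cite{DMV}. The critical case was settled in~\cite{CTW,DDPV}, after partial results in~\cite{MN}. To our knowledge, the only uniqueness and nondegeneracy results are those of~\cite{DMV}. They require a subcritical exponent~$p$, and~$s$ close to~$1$ in dependence of~$n$ and~$p$, so that both properties can be inherited from the classical problem.

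Here we prove uniqueness and nondegeneracy at the other end of the range of~$s$, simultaneously for all exponents up to and including the critical one. In this regime there is no limit problem in the halfspace from which they could be inherited, because the ground state leaves the boundary.\medskip

Let us describe the setting. We fix~$n\ge3$, and we write~$\R^n_\pm:=\{\pm x_n>0\}$, $2^*_s:=\frac{2n}{n-2s}$ and
$$K(x):=\frac{c_{n,s}}{|x|^{n+2s}},\qquad c_{n,s}:=\frac{4^s s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)}.$$
The fractional Laplacian and the nonlocal normal derivative are
$$(-\Delta)^su(x):={\rm p.v.}\!\int_{\R^n}(u(x)-u(y))K(x-y)\,dy,\quad
\cN_su(x):=\int_{\R^n_+}(u(x)-u(y))K(x-y)\,dy.$$
For~$1<p<2^*_s-1$ we consider
\begin{equation}\label{sub}
(-\Delta)^su+u=u^p\ \text{ in }\R^n_+,\qquad \cN_su=0\ \text{ in }\R^n_-,
\end{equation}
and for~$p=2^*_s-1$ we consider
\begin{equation}\label{crit}
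(-\Delta)^su=u^p\ \text{ in }\R^n_+,\qquad \cN_su=0\ \text{ in }\R^n_-.
\end{equation}
We set
$$q:=p+1\qquad\text{and}\qquad\theta:=\frac{n(p-1)}{2s(p+1)}\in(0,1],$$
so that~$\theta=1$ is the critical case. If~$\Omega$ is a halfspace or~$\R^n$, let
$$\cE_\Omega(v,w):=\frac12\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}(v(x)-v(y))(w(x)-w(y))K(x-y)\,dx\,dy$$
and~$\cE_\Omega(v):=\cE_\Omega(v,v)$. The energy space~$\cH_\Omega$ consists of the measurable~$v:\R^n\to\R$ such that~$\cE_\Omega(v)<+\infty$, $v\in L^{2^*_s}(\Omega)$ and, if~$\theta<1$, $v\in L^2(\Omega)$. All equations are understood in the weak sense in this space.

\begin{definition}
A \emph{ground state} of~\eqref{sub}, respectively of~\eqref{crit}, is a nonnegative solution which minimizes, in~$\cH_{\R^n_+}\setminus\{0\}$, the quotient
$$\frac{\cE_{\R^n_+}(v)+\|v\|^2_{L^2(\R^n_+)}}{\|v\|^2_{L^q(\R^n_+)}},\qquad\text{respectively}\qquad\frac{\cE_{\R^n_+}(v)}{\|v\|^2_{L^q(\R^n_+)}}.$$
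\end{definition}

Ground states exist by~\cite{DMV,CTW,DDPV}. Every minimizer of these quotients has a constant sign, and is therefore a multiple of a ground state. Our main results are the following.

\begin{theorem}[Nondegeneracy]\label{th:nondeg}
There exists~$s_0>0$, depending only on~$n$, such that the following holds for all~$s\in(0,s_0)$.
\begin{itemize}
\item[(i)] If~$1<p<2^*_s-1$ and~$u$ is a ground state of~\eqref{sub}, then the solutions~$w\in\cH_{\R^n_+}$ of
$$(-\Delta)^sw+w=pu^{p-1}w\ \text{ in }\R^n_+,\qquad\cN_sw=0\ \text{ in }\R^n_-$$
are exactly the linear combinations of~$\partial_{x_1}u,\dots,\partial_{x_{n-1}}u$.
\item[(ii)] If~$p=2^*_s-1$ and~$u$ is a ground state of~\eqref{crit}, then the solutions~$w\in\cH_{\R^n_+}$ of
$$(-\Delta)^sw=pu^{p-1}w\ \text{ in }\R^n_+,\qquad\cN_sw=0\ \text{ in }\R^n_-$$
are exactly the linear combinations of~$\partial_{x_1}u,\dots,\partial_{x_{n-1}}u$ and~$x\cdot\nabla u+\frac{n-2s}2u$.
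\end{itemize}
\end{theorem}

\begin{theorem}[Uniqueness]\label{th:uniq}
There exists~$s_0>0$, depending only on~$n$, such that the following holds for all~$s\in(0,s_0)$. For every~$p\in(1,2^*_s-1)$, the ground state of~\eqref{sub} is unique up to tangential translations. The ground state of~\eqref{crit} is unique up to tangential translations and the dilations~$u\mapsto\ell^{\frac{n-2s}2}u(\ell\,\cdot)$.
\end{theorem}

Both theorems rely on a precise description of the ground state. To state it, we use the quotient of Weinstein~\cite{We},
$$\cW_\Omega(v):=\cE_\Omega(v)\,\|v\|_{L^2(\Omega)}^{2(1-\theta)/\theta}\,\|v\|_{L^q(\Omega)}^{-2/\theta},$$
in which the~$L^2$ factor is absent if~$\theta=1$. It is invariant under multiplications, and under simultaneous translations and dilations of~$v$ and~$\Omega$. We denote by~$\mu_+$ and~$\mu_\star$ its infima in the halfspace and in~$\R^n$. Optimizing over dilations, one sees that ground states minimize~$\cW_{\R^n_+}$.

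A nonnegative minimizer~$u$ of~$\cW_\Omega$ is called \emph{normalized} if
$$\cE_\Omega(u)=\int_\Omega u^2=\int_\Omega u^q.$$
This fixes the height and the unit of length. For instance, a ground state~$u$ of~\eqref{sub} becomes normalized when replaced by~$(1-\theta)^{\frac1{p-1}}u\big((\frac{1-\theta}\theta)^{\frac1{2s}}\,\cdot\big)$. Finally, let~$\rho_\theta$ be the only solution in~$(0,1]$ of
\begin{equation}\label{rhotheta}
\rho^{2\theta}=1-\theta+\frac{\theta\rho}2.
\end{equation}
As we check in Section~\ref{sec:loc}, $\frac12\le\rho_\theta<\frac34$ and~$\rho_1=\frac12$.

\begin{theorem}[Shape and location of the ground state]\label{th:shape}
There exists a function
$$\omega_0(x)=\alpha_n(\ell_n^2+|x|^2)^{-n/2},$$
with~$\alpha_n$, $\ell_n>0$ depending only on~$n$, with the following property. For every normalized minimizer~$u$ in~$\R^n_+$ there is a point~$\xi=(\xi',d)$ such that, as~$s\searrow0$, uniformly in~$p\in(1,2^*_s-1]$:
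\begin{itemize}
\item $u(\cdot+\xi)\to\omega_0$ in~$L^2(\R^n)$, and, for each~$\gamma<n$, we have~$u(x)\le C_\gamma(1+|x-\xi|)^{-\gamma}$ in~$\R^n$ once~$s$ is small enough;
\item $d^{-2s}=\rho_\theta+O(s|\log s|)$;
\item $\log(\mu_\star/\mu_+)=d^{-n+o(1)}$.
\end{itemize}
\end{theorem}

Thus the spike has width of order one and lies at distance~$\rho_\theta^{-1/(2s)}$ from the boundary, up to a power of~$s$. In the critical case this distance is~$2^{1/(2s)}$. The boundary values of the ground state, and the energy that it saves with respect to~$\R^n$, are exponentially small in~$1/s$.

We point out that we do not reach the intermediate values of~$s$. Between our range and that of~\cite{DMV}, uniqueness and nondegeneracy remain open.\medskip

Let us compare the proof with the earlier ones. A first difference is that a compactness argument as in~\cite{FV,DMV} cannot be conclusive here. The limit~$\omega_0$ is an extremal of Beckner's logarithmic Sobolev inequality in the whole of~$\R^n$ (see~\cite{Be97,FKT}, and~\cite{CW,HS} for small order limits of Dirichlet problems). This limit problem is invariant under normal translations, so it is degenerate in exactly the direction that matters. The second variation in this direction turns out to be of size~$d^{-n+o(1)}$, and its sign has to be computed.

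A second difference is the mechanism that fixes~$d$. The normalized ground state~$\omega$ of~$\R^n$ solves~$(-\Delta)^s\omega=V(\omega)\,\omega$, with~$V$ given in~\eqref{V} below. The Neumann energy omits the interactions between exterior points. For small~$s$, at distance~$d$ from the peak, these act on the tail of~$\omega$ as the multiplication by~$\frac12d^{-2s}$. Hence~$\omega$ almost satisfies the Neumann condition when~$V(\omega(d))=\frac12d^{-2s}$, and this relation reduces to~\eqref{rhotheta}. The boundary repels the spike at shorter distances and attracts it at longer ones. The same cancellation makes the correction to~$\omega$ small enough to be neglected in the second variation.

A third difference is that the elliptic estimates degenerate as~$s\searrow0$, while we need to control the tail of~$\omega$, with three derivatives and relative error~$O(s)$, at exponentially large distances. We do this by comparison arguments that exploit the smallness of~$s$.

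Several of our tools are borrowed. The initial compactness comes from the stability estimate of Chen, Lu and Tang~\cite{CLT}. The use of spherical harmonics in the second variation follows~\cite{BE,CFW}, and cylindrical variables for radial nonlocal equations appear in~\cite{DDGW}. For local equations, exponentially small interactions between a spike and the boundary are analyzed in~\cite{NW,BW}, and a finite-dimensional reduction is used to prove uniqueness in~\cite{Gl}.

The paper is structured in this way. Section~\ref{sec:pre} contains preliminary estimates. In Section~\ref{sec:asy} we identify the limit profile and study the tails. In Section~\ref{sec:loc} we compute the interaction with the boundary and locate the peak to leading order. Section~\ref{sec:sec} deals with the second variation and completes the proof of Theorem~\ref{th:shape}. Theorems~\ref{th:nondeg} and~\ref{th:uniq} are proved in Sections~\ref{sec:non} and~\ref{sec:uni}.

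\section{Preliminary estimates}\label{sec:pre}

From now on~$s$ is small. The constants~$c$, $C>0$, and those implicit in~$O(\cdot)$ and~$\asymp$, depend only on~$n$, unless a subscript says otherwise. The symbols~$\to$ and~$o(1)$ refer to an arbitrary sequence~$s\searrow0$, with arbitrary~$\theta\in(0,1]$ and arbitrary minimizers. They are therefore uniform in these data. We write
$$\jx:=(1+|x|^2)^{1/2},\qquad L(x):=1+\log\jx,\qquad\beta_\gamma(x):=\jx^{-\gamma}.$$

It is convenient to keep the peak at the origin and to move the boundary. We set
$$\Omega=\Omega_d:=\{x_n>-d\},\qquad\Sigma=\Sigma_d:=\{x_n<-d\},\qquad\dd(x):=|x_n+d|,$$
and we allow~$d=+\infty$, that is~$\Omega=\R^n$. We denote by~$\cN$ the nonlocal normal derivative of~$\Omega$, and we let
$$[v]^2_\Sigma:=\frac12\iint_{\Sigma\times\Sigma}(v(x)-v(y))^2K(x-y)\,dx\,dy,$$
so that~$\cE_{\R^n}=\cE_\Omega+[\,\cdot\,]_\Sigma^2$. We have~$\kappa_s:=c_{n,s}|\mathbb S^{n-1}|=2s+O(s^2)$ and
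\begin{equation}\label{mass}
\int_{\{|y|>r\}}K=\frac{\kappa_s}{2s}\,r^{-2s},\qquad\int_{\{y_n>r\}}K=a_s\,r^{-2s},\qquad a_s:=\frac{c_{1,s}}{2s}=\frac12+O(s).
\end{equation}
The sharp Sobolev and Hardy inequalities~\cite{Li,He} read
$$\cE_{\R^n}(v)\ge S_s\|v\|^2_{L^{2^*_s}(\R^n)},\qquad\cE_{\R^n}(v)\ge S_s'\int_{\R^n}|x|^{-2s}v^2,$$
where~$S_s$ and~$S'_s$ are smooth functions of~$s$, equal to~$1$ at~$s=0$.

\begin{lemma}\label{lem:dir}
For every~$v\in\cH_\Omega$,
\begin{equation}\label{dir}
\cE_\Omega(v)\ge(1-Cs^2)\,\cE_{\R^n}(v\one_\Omega)+\frac14\int_\Sigma\dd^{-2s}v^2.
\end{equation}
In particular, $\|v\|^2_{L^{2^*_s}(\Omega)}\le(1+Cs)\cE_\Omega(v)$ and, for a dimensional constant~$C_0$,
\begin{equation}\label{hardy}
\cQ(v):=\frac1s\Big(\cE_\Omega(v)-(1-C_0s)\int_\Omega\jx^{-2s}v^2\Big)\ge\frac1{4s}\int_\Sigma\dd^{-2s}v^2.
\end{equation}
\end{lemma}

\begin{proof}
We can assume~$d<+\infty$. Let~$I_\Omega$ and~$I_\Sigma$ be the norms of~$\dd^{-s}v$ in~$L^2(\Omega)$ and~$L^2(\Sigma)$. The even reflection of~$v|_\Omega$ has finite energy in~$\R^n$, so~$I_\Omega$ is finite by Hardy's inequality in the variable~$x_n$. Then~$a_sI_\Sigma^2\le2\cE_\Omega(v)+2a_sI^2_\Omega$ is finite too. Expanding the square,
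$$\cE_\Omega(v)=\cE_{\R^n}(v\one_\Omega)+a_sI_\Sigma^2-2\iint_{\Omega\times\Sigma}v(x)v(y)K(x-y)\,dx\,dy.$$
The integral of~$K(x-y)$ in the tangential variables is
$$\frac{c_{1,s}}{(\dd(x)+\dd(y))^{1+2s}}\le\frac{c_{1,s}\,\dd(x)^{-s}\,\dd(y)^{-s}}{\dd(x)+\dd(y)}.$$
By Young's convolution inequality and Hilbert's inequality, the double integral is at most~$\pi c_{1,s}I_\Omega I_\Sigma\le Cs^2I_\Omega^2+\frac1{16}I_\Sigma^2$. Since~$a_sI^2_\Omega\le\cE_{\R^n}(v\one_\Omega)$, this proves~\eqref{dir}. The other claims follow from the Sobolev and Hardy inequalities.
\end{proof}

If~$|b|+\jx|\nabla b|\le C\beta_\gamma$ for some~$\gamma>\frac n2$, and~$\varphi\in\cH_\Omega$, then Fubini's theorem gives
\begin{equation}\label{green}
\cE_\Omega(b,\varphi)=\int_\Omega\varphi\,(-\Delta)^sb+\int_\Sigma\varphi\,\cN b.
\end{equation}
Also, for~$v=v^+-v^-\in\cH_\Omega$,
\begin{equation}\label{comp}
\cE_\Omega(v,v^+)\ge\cE_\Omega(v^+)+\int_\Omega v^+\,(K*v^-).
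\end{equation}
We will use these facts with the following barriers.

\begin{lemma}\label{lem:bar}
Let~$d>0$. If~$\gamma\in(\frac n2,n)$ and~$s$ is small in dependence of~$\gamma$, then
$$(-\Delta)^s\beta_\gamma\ge(1-C_\gamma s)\jx^{-2s}\beta_\gamma\ \text{ in }\R^n,\qquad\cN\beta_\gamma\ge0\ \text{ in }\Sigma.$$
If~$d\ge s^{-2}$, then~$(-\Delta)^s\beta_{n+1}\le(1+Cs)\beta_{n+1}$ in~$\R^n$ and~$\cN\beta_{n+1}\le0$ in~$\Sigma$.
\end{lemma}

\begin{proof}
Let~$r:=\jx$, $B:=B_{r/2}(x)$ and~$D\in\{\R^n,\Omega\}$. Using the gradient bound for~$\beta_\gamma$ in~$B$,
\begin{equation}\label{split}
\begin{split}
\int_D(\beta_\gamma(x)-\beta_\gamma(y))K(x-y)\,dy
={}&\beta_\gamma(x)\Big(\int_{D\setminus B}K(x-y)\,dy+O(sr^{-2s})\Big)\\
&-\int_{D\setminus B}\beta_\gamma(y)K(x-y)\,dy.
\end{split}
\end{equation}
The first integral on the right is~$(1+O(s))r^{-2s}$ if~$D=\R^n$. If~$D=\Omega$ and~$x\in\Sigma$, it is at least~$a_sr^{-2s}$, because~$\Omega\setminus B\supset\{y_n>x_n+r\}$. For~$\gamma\in(\frac n2,n)$ the last integral is at most~$C_\gamma sr^{-2s-\gamma}$, and the first claim follows.

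For~$\gamma=n+1$ and~$D=\R^n$ we discard the last integral. For~$D=\Omega$ and~$x\in\Sigma$ we keep the contribution of~$B_1(0)$, and obtain~$\cN\beta_{n+1}(x)\le(Cr^{-1}-cs)r^{-n-2s}\le0$.
\end{proof}

We now write the Euler--Lagrange equation. Let
\begin{equation}\label{V}
\sigma:=\frac{2qs}n,\qquad V(v):=1+\frac{v^{q-2}-1}\theta.
\end{equation}
Then~$q-2=\theta\sigma$ and~$\frac{4s}n\le\sigma\le\frac{4s}n+Cs^2$. By convexity,
\begin{equation}\label{Vb}
1+\sigma\log v\le V(v)\le v^\sigma.
\end{equation}
Since~$vV'(v)=\sigma v^{q-2}$, for~$v\le1$ the function~$V$ is increasing and $1$-Lipschitz in the variable~$\sigma\log v$.

Let~$v\in L^2(\Omega)$ be a nonnegative minimizer of~$\cW_\Omega$. Put~$M:=\int_\Omega v^2$, $P:=\int_\Omega v^q$ and~$A:=(M/P)^{1/(q-2)}$. Then~$\cN v=0$ in~$\Sigma$, and
\begin{equation}\label{EL}
(-\Delta)^sv=\frac{\cE_\Omega(v)}M\,V(Av)\,v\ \text{ in }\Omega,\qquad\frac{\cE_\Omega(v)}M\,A^\sigma=\cW_\Omega(v)\,P^{-2s/n}.
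\end{equation}
In particular, normalized minimizers solve~$(-\Delta)^su=V(u)u$. By~\eqref{Vb},
\begin{equation}\label{subsol}
(-\Delta)^sv\le\cW_\Omega(v)\,P^{-2s/n}\,v^{1+\sigma}\ \text{ in }\Omega.
\end{equation}
For~$\theta=1$ this is an equality, and it holds without assuming~$v\in L^2(\Omega)$.

Translating compactly supported functions, we see that~$\mu_+\le\mu_\star$. Also, $\mu_\star$ is attained by a smooth, positive, radial function, see~\cite[Proposition~3.1]{FLS} for~$\theta<1$ and~\cite{Li} for~$\theta=1$.

\section{Asymptotic analysis}\label{sec:asy}

We will use the following form of~\cite[Theorem~1.1]{CLT}: for all small~$s$ and all~$v\in\dot H^s(\R^n)$,
\begin{equation}\label{stab}
\cE_{\R^n}(v)-S_s\|v\|^2_{L^{2^*_s}(\R^n)}\ge cs\,\inf_b\cE_{\R^n}(v-b),
\end{equation}
where~$b$ ranges over the multiples of the translates and dilates of~$\beta_{n-2s}$.

\begin{proposition}\label{prop:conv}
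Every nonnegative minimizer of~$\cW$, in a halfspace or in~$\R^n$, belongs to~$L^2(\R^n)$. There is a function~$\omega_0$ of the form in Theorem~\ref{th:shape} such that every normalized minimizer~$u$ has, after a translation, the following properties. Its domain is~$\Omega_d$ with~$d\to+\infty$, it converges to~$\omega_0$ in~$L^2(\R^n)$, and
\begin{equation}\label{upper}
u\le C_\gamma\beta_\gamma\ \text{ in }\R^n
\end{equation}
for each~$\gamma<n$, provided that~$s$ is small in dependence of~$\gamma$.
\end{proposition}

\begin{proof}
Let~$v$ be a nonnegative minimizer and~$\bar v:=v\one_\Omega$.

\noindent{\bf Step 1. Convergence to a bubble.}
Let~$\mathfrak h(f):=\|f\|_2^{1-\theta}\|f\|^\theta_{2^*_s}/\|f\|_q$, with norms taken in~$\R^n$. Since~$\frac1q=\frac{1-\theta}2+\frac\theta{2^*_s}$, we have~$\mathfrak h\ge1$. Moreover,
$$\cW_\Omega(v)=\cE_\Omega(v)\,\|\bar v\|_{2^*_s}^{-2}\,\mathfrak h(\bar v)^{2/\theta}.$$
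The function~$t\mapsto\log\|\beta_{n-2s}\|_{1/t}$ has a bounded second derivative on the interval~$[\frac1{2^*_s},\frac12]$, whose length is~$\frac sn$. Hence~$\log\mathfrak h(\beta_{n-2s})\le C\theta s^2$, and~$\mu_+\le\mu_\star\le(1+Cs^2)S_s$. By~\eqref{dir} and the Sobolev inequality,
\begin{equation}\label{deficit}
\cW_\Omega(v)=S_s+O(s^2),\quad\cE_{\R^n}(\bar v)\le(S_s+Cs^2)\|\bar v\|_{2^*_s}^2,\quad\log\mathfrak h(\bar v)\le C\theta s^2.
\end{equation}
By~\eqref{stab}, after a translation, a dilation and a multiplication we have~$\|\bar v-\beta_{n-2s}\|_{2^*_s}\le C\sqrt s$. Therefore~$d\to+\infty$, $v\to\beta_n$ in~$L^1_{\rm loc}(\R^n)$, and~$\bar v^{2^*_s}\to\beta_n^2$ in~$L^1(\R^n)$.

We claim that also
\begin{equation}\label{Lq}
\bar v^q\to\beta_n^2\quad\text{in }L^1(\R^n).
\end{equation}
We can assume~$\theta<1$. Let~$f_0$ and~$f_1$ be the probability densities proportional to~$\bar v^2$ and~$\bar v^{2^*_s}$. Let~$\vartheta:=q\theta/2^*_s$ and~$f:=f_0^{1-\vartheta}f_1^\vartheta$. Then~$f$ is a multiple of~$\bar v^q$, and~$\int f=\mathfrak h(\bar v)^{-q}\ge1-C\vartheta s^2$. Where~$\bar v>0$, we have~$f_0=f(f/f_1)^{\frac\vartheta{1-\vartheta}}\ge f+\frac\vartheta{1-\vartheta}f\log\frac f{f_1}$, and so
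$$(1-\vartheta)f_0+\vartheta f_1-f\ge\vartheta\Big(f\log\frac f{f_1}+f_1-f\Big)\ge\vartheta\big(\sqrt f-\sqrt{f_1}\big)^2.$$
Integrating, we get~$\|f-f_1\|_1\le Cs$. Thus a multiple of~$\bar v^q$ converges in~$L^1$ to~$\beta_n^2$. The factor tends to~$1$, because~$\bar v^q\to\beta^2_n$ locally in measure. This proves~\eqref{Lq}.

\noindent{\bf Step 2. The upper bound.}
Let~$\gamma\in(\frac n2,n)$, $b:=2\beta_\gamma$ and~$\varphi:=(v-b)^+$. By~\eqref{Lq}, $\|\varphi\|_{L^q(\Omega)}\to0$. Where~$\varphi>0$, we have~$v^{1+\sigma}\le2^\sigma(\varphi^{1+\sigma}+b^{1+\sigma})$. So~\eqref{green}, \eqref{comp}, \eqref{subsol} and the inequality~$\cN b\ge0$ give
$$\cE_\Omega(\varphi)+\int_\Omega\varphi\,\big(K*(b-v)^++(-\Delta)^sb\big)\le(1+Cs)\int_\Omega\big(\varphi^{2+\sigma}+b^{1+\sigma}\varphi\big).$$
By H\"older's inequality and Lemma~\ref{lem:dir},
$$(1+Cs)\int_\Omega\varphi^{2+\sigma}\le(1+Cs)\,\|\varphi\|_{L^q(\Omega)}^\sigma\,\cE_\Omega(\varphi)\le\cE_\Omega(\varphi),$$
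where the last step uses~$\sigma\ge\frac{4s}n$ and~$\|\varphi\|_{L^q(\Omega)}\to0$. Therefore
\begin{equation}\label{bracket}
\int_\Omega\varphi\,\Big[K*(b-v)^++\big((1-C_\gamma s)\jx^{-2s}-(1+Cs)\jx^{-4s\gamma/n}\big)b\Big]\le0.
\end{equation}
Since~$\frac{4\gamma}n>2$, the coefficient of~$b$ is positive outside a ball~$B_R$, with~$R$ depending only on~$n$ and~$\gamma$. In~$B_R$ it is at least~$-C_\gamma s$. On the other hand, $b-\beta_n\ge c_\gamma$ in~$B_{R+1}$. Hence, for each fixed~$\epsilon\in(0,1)$, uniformly for~$x\in B_R$,
$$\frac1s\,K*(b-v)^+(x)\ge c\int_{\{\epsilon<|y|<1\}}\frac{(b-v)^+(x+y)}{|y|^n}\,dy\ge c_\gamma\log\frac1\epsilon-o(1).$$
For small~$\epsilon$ and~$s$, the bracket in~\eqref{bracket} is thus positive everywhere, and so~$v\le b$ in~$\Omega$. Since~$\cN v=0\le\cN b$, the same holds in~$\Sigma$.

\noindent{\bf Step 3. Normalization.}
With the notation of~\eqref{EL}, the normalized version of~$v$ is, up to translations, $Av(\cdot/\ell)$, where
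$$\ell:=(\cE_\Omega(v)/M)^{\frac1{2s}}=\cW_\Omega(v)^{\frac1{2s}}P^{-\frac1n}A^{-\frac qn}.$$
By Step~2 and dominated convergence, $v\to\beta_n$ in~$L^2(\R^n)$, both~$M$ and~$P$ tend to~$\int\beta_n^2$, and~$\frac{P-M}{q-2}\to\int\beta_n^2\log\beta_n$. In view of~\eqref{deficit}, $A$ and~$\ell$ converge to positive dimensional constants. This concludes the proof.
\end{proof}

From now on, $\omega$ is a fixed smooth normalized minimizer in~$\R^n$, radial about the origin. Proposition~\ref{prop:conv} applies to it without any translation. Indeed, if~$\omega(\cdot-a)\to\omega_0$ in~$L^2$, then~$\omega_0(2a-\cdot)\to\omega_0$ by evenness, and so~$a\to0$.

\begin{lemma}\label{lem:lower}
If~$u$ is as in Proposition~\ref{prop:conv} and~$s^{-2}\le d\le+\infty$, then~$u\ge c\,\beta_{n+1}$ in~$\Omega$.
\end{lemma}

\begin{proof}
Let~$b:=\epsilon\beta_{n+1}$ with~$\epsilon$ small, and~$\varphi:=(b-u)^+\le b$. By~\eqref{Vb}, we have~$V(u)u\ge u-\sigma b\log\frac1b$ where~$\varphi>0$. Hence~\eqref{comp} and Lemma~\ref{lem:bar} give
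$$\cE_\Omega(\varphi)+\int_\Omega\varphi\;K*(u-b)^+\le\int_\Omega\varphi^2+Cs\int_\Omega\varphi\,b\log\frac1b.$$
By~\eqref{hardy}, $\cE_\Omega(\varphi)\ge\int_\Omega(1-CsL)\varphi^2$, and~$L\varphi\le Cb\log\frac1b$. Moreover, $\int_{B_1}(u-b)^+\ge c$, so that~$K*(u-b)^+\ge cs\beta_{n+2s}$. Thus
$$\int_\Omega\varphi\,\Big(c\beta_{n+2s}-Cb\log\frac1b\Big)\le0,$$
with constants independent of~$\epsilon$. The last factor is positive for a small dimensional~$\epsilon$, and then~$\varphi=0$ in~$\Omega$.
\end{proof}

The next result says that the tail of~$\omega$ is~$|x|^{-n}$ times a slowly varying factor. We write~$\omega(r)$ for the radial profile.

\begin{proposition}\label{prop:tail}
Let~$y(\tau):=e^{n\tau}\omega(e^\tau)$ and~$\lambda(\tau):=s+\frac1\tau$. There is a dimensional~$\tau_0\ge1$ such that, for~$k=1,2,3$,
\begin{equation}\label{tail}
|\nabla^k\omega|\le C\jx^{-k}\omega\ \text{ in }\R^n,\qquad|y^{(k)}|\le C\lambda\,y\ \text{ in }[\tau_0,+\infty).
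\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{upper} and Lemma~\ref{lem:lower}, we have~$e^{-2\tau}\le y(\tau)\le e^{\tau/2}$ for~$\tau\ge\tau_0$, if~$\tau_0$ is large.

\noindent{\bf Step 1. The equation in cylindrical variables.}
Let~$\Phi(r)$ be the mean of~$|e_1-\cdot|^{-n-2s}$ over~$\partial B_r$. By subharmonicity, $\Phi\ge1$ in~$(0,1)$. Moreover, $\Phi(r)=1+O(r^2)$ near~$0$, $\Phi(r)\le C|1-r|^{-1-2s}$ near~$1$, and~$\Phi(r)=r^{-n-2s}\Phi(1/r)$. Hence
$$j(h):=\Phi(e^h)-\one_{\{h<0\}}$$
is nonnegative, at most~$C|h|^{-1-2s}$ for~$|h|\le1$, and at most~$Ce^{-2|h|}$ for~$|h|\ge1$. In polar coordinates,
$$e^{(n+2s)\tau}(-\Delta)^s\omega(e^\tau)=\kappa_s\int_\R\big(e^{nh}y(\tau)-y(\tau+h)\big)\Phi(e^h)\,dh.$$
So the equation for~$\omega$ becomes
\begin{equation}\label{cyl}
\cT y+W(\tau,\omega(e^\tau))\,y=m,\qquad m(\tau):=\int_{-\infty}^\tau y,
\end{equation}
where
$$\cT y(\tau):=\int_\R(y(\tau)-y(\tau+h))\,j(h)\,dh,\qquad W(\tau,v):=\int_\R\big(e^{nh}\Phi(e^h)-j(h)\big)\,dh-\frac{e^{2s\tau}V(v)}{\kappa_s}.$$
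The last integral equals~$\frac1{2s}+O(1)$. Thus~$W$ differs by a bounded constant from
$$W_0(\tau,v):=\frac{1-e^{2s\tau}V(v)}{\kappa_s}.$$

\noindent{\bf Step 2. The potential.}
Let~$\overline W(\tau):=W(\tau,e^{-n\tau})$. We claim that, for~$\tau\ge\tau_0$ and~$e^{-2n\tau}\le v\le e^{-3n\tau/4}$,
\begin{equation}\label{pot}
W\asymp\overline W\ge\frac c\lambda,\qquad|\partial_\tau^i(v\partial_v)^lW|\le C\lambda\overline W\quad\text{if }1\le i+l\le3.
\end{equation}
Indeed, $V(v)\le e^{-3s\tau}$ by~\eqref{Vb}. So~$W_0\ge c\min\{\tau,\frac1s\}\ge c/\lambda$, and~$W\asymp W_0$ for large~$\tau_0$. Next, $v^{q-2}\le e^{-3s\theta\tau}$, and we deduce that
\begin{equation}\label{pot2}
\tau e^{2s\tau}v^{q-2}\le CW_0.
\end{equation}
In fact, if~$\theta\ge\frac34$, the left side is at most~$\tau e^{-s\tau/4}\le C\min\{\tau,\frac1s\}$. If~$\theta\le\frac34$, then
$$1-V(v)\ge\frac{1-e^{-3s\theta\tau}}\theta\ge\max\Big\{3s\tau e^{-3s\theta\tau},\ \frac43(1-e^{-2s\tau})\Big\},$$
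and hence~$\kappa_sW_0\ge\frac14e^{2s\tau}(1-V(v))\ge\frac34s\tau e^{2s\tau}v^{q-2}$. This proves~\eqref{pot2}. Now
$$v\partial_vW=-\frac\sigma{\kappa_s}e^{2s\tau}v^{q-2}=O\Big(\frac W\tau\Big),\qquad\partial_\tau W=2sW_0-\frac{2s}{\kappa_s}=O(\lambda W),$$
and each further derivative produces a factor~$2s$ or~$q-2$, or a term of the first type. As~$\log v$ ranges in an interval of length~$O(\tau)$, the first relation also gives~$W\asymp\overline W$. So~\eqref{pot} holds.

We extend~$\lambda$ and~$\overline W$ as constants to the left of~$\tau_0$. Enlarging~$\tau_0$, we can assume that~$\overline W$ is as large as needed, and that~$\log\lambda$ and~$\log\overline W$ are $\frac14$-Lipschitz.

\noindent{\bf Step 3. Two-sided bounds.}
If~$\zeta>0$ and~$\log\zeta$ is $\frac32$-Lipschitz, then~$|\cT\zeta|\le C_1\zeta$, with~$C_1$ dimensional. This yields the following principle. Let~$\widetilde W\ge2C_1$, and let~$z$ be locally Lipschitz, with~$z=O(e^\tau)$ at~$+\infty$ (with any constant). Then
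\begin{equation}\label{mp}
\begin{gathered}
\text{if $|z|\le\zeta$ in $(-\infty,\tau_0]$ and $|\cT z+\widetilde Wz|\le\widetilde W\zeta$ in $(\tau_0,+\infty)$,}\\
\text{then $|z|\le2\zeta$ in $\R$.}
\end{gathered}
\end{equation}
Indeed, otherwise one of the functions~$\pm z-2\zeta-\epsilon e^{3\tau/2}$ has a positive maximum in~$(\tau_0,+\infty)$ for some~$\epsilon>0$. At that point~$\pm(\cT+\widetilde W)z>(\cT+\widetilde W)(2\zeta+\epsilon e^{3\tau/2})\ge\widetilde W\zeta$, which is impossible.

Let~$m^*(\tau):=\max_{h\ge0}e^{-h}m(\tau+h)$ and~$\zeta:=m^*/\overline W$. The function~$\log m^*$ is $1$-Lipschitz. To the left of~$\tau_0$ we have~$y\asymp m\asymp e^{n\tau}$ and~$\zeta\ge ce^\tau$. By~\eqref{cyl} and~\eqref{mp}, $y\le C\zeta$. In particular, $m'=y\le C\lambda m^*\le\frac12m^*$ for~$\tau\ge\tau_1$, with~$\tau_1$ dimensional. If~$\tau\ge\tau_1$, the maximum defining~$m^*(\tau)$ cannot be attained at some~$h>0$, since at~$\tau+h$ we would have~$m'=m=m^*$. Hence~$m^*=m$ in~$[\tau_1,+\infty)$, and~$m^*\le Cm$ in~$[\tau_0,+\infty)$.

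It follows that~$\zeta_1:=m/\overline W$ has a bounded logarithmic derivative, and so~$\cT\zeta_1\le C\zeta_1$. For small~$c$, we thus have~$(\cT+W)(c\zeta_1)\le m$ to the right of~$\tau_0$, and~$c\zeta_1\le y$ to its left. Looking at the maximum of~$c\zeta_1-y-\epsilon e^{3\tau/2}$, we obtain~$c\zeta_1\le y$. Therefore
\begin{equation}\label{harnack}
y\asymp\zeta\quad\text{in }[\tau_0,+\infty).
\end{equation}

\noindent{\bf Step 4. Derivatives.}
Let~$k\in\{1,2,3\}$, and assume~\eqref{tail} for the orders less than~$k$. We first prove that
\begin{equation}\label{core}
\|\nabla^k\omega\|_{L^\infty(\R^n)}\le C.
\end{equation}
We have~$(-\Delta)^s\omega=\omega+sg(\omega)$, with~$g(v):=(V(v)-1)v/s$. On the range of~$\omega$, $g'\le C$ and~$|g^{(l)}(v)|\le Cv^{1-l}$ for~$l=2,3$. Let~$z$ be a difference quotient of a derivative of~$\omega$ of order~$k-1$. By the inductive assumption, $z$ vanishes at infinity and
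$$(-\Delta)^sz=z+s\big(a(x)z+O(1)\big),\qquad\text{with }a\le C.$$
Let~$K_\epsilon$ be the product of~$K$ and a smooth cutoff that vanishes in~$B_{\epsilon/2}$ and equals~$1$ outside~$B_\epsilon$. At a positive maximum of~$z$,
$$(-\Delta)^sz\ge\|K_\epsilon\|_1\,z-K_\epsilon*z\ge\Big(1+s\log\frac1\epsilon-Cs\Big)z-C_\epsilon s,$$
where we moved all the derivatives from~$\omega$ to~$K_\epsilon$. For a small dimensional~$\epsilon$ this gives~$z\le C$. The same argument applies to~$-z$, and~\eqref{core} follows.

Next we differentiate~\eqref{cyl} $k$ times. By~\eqref{pot}, \eqref{harnack} and the inductive assumption,
$$(\cT+\widetilde W)\,y^{(k)}=y^{(k-1)}+O(\lambda\overline Wy)=O(\overline W\lambda\zeta)\quad\text{in }(\tau_0,+\infty),$$
where~$\widetilde W=W+v\partial_vW\asymp\overline W$. By the mean value theorem, a relation of the same form holds for the difference quotients~$z$ of~$y^{(k-1)}$, uniformly in the increment. Each such~$z$ is~$O(e^\tau)$ at~$+\infty$. By~\eqref{core}, $|z|\le Ce^{n\tau}\le C\lambda\zeta$ to the left of~$\tau_0$. So~\eqref{mp}, used with a multiple of~$\lambda\zeta$, gives~$|y^{(k)}|\le C\lambda\zeta\le C\lambda y$ in~$[\tau_0,+\infty)$.

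This implies the first bound in~\eqref{tail} for~$|x|\ge e^{\tau_0}$. For~$|x|\le e^{\tau_0}$ it follows from~\eqref{core} and Lemma~\ref{lem:lower}.
\end{proof}

\section{Localization of the peak of the ground state}\label{sec:loc}

We first write~$\cW$ in a form that has a regular limit. Let~$H(v):=\frac{2(v^q-v^2)}{qs\theta}=\frac4n\frac{v^q-v^2}{q-2}$. For~$v$ in a bounded subset of~$(0,+\infty)$,
\begin{equation}\label{Hb}
|H^{(l)}(v)|\le C(1+|\log v|)\,v^{2-l},\qquad0\le l\le4.
\end{equation}
For~$v\ge0$ we have~$\frac1s\log\cW_\Omega(v)=\Theta(X_\Omega(v))$, where
\begin{align*}
X_\Omega(v)&:=\Big(\frac1s\Big(\cE_\Omega(v)-\int_\Omega v^2\Big),\ \int_\Omega v^2,\ \int_\Omega H(v)\Big),\\
\Theta(X)&:=\frac1s\log\Big(1+s\frac{X_1}{X_2}\Big)+\frac2n\log X_2-\frac2{qs\theta}\log\Big(1+\frac{qs\theta}2\frac{X_3}{X_2}\Big).
\end{align*}
On compact subsets of~$\{X_2>0\}$, the function~$\Theta$ converges with all its derivatives to
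$$\Theta_0(X):=\frac{X_1-X_3}{X_2}+\frac2n\log X_2.$$

Equation~\eqref{rhotheta} reads~$\Psi_\theta(\rho)=0$, where
$$\Psi_\theta(\rho):=\frac\rho2-1+\frac{1-\rho^{2\theta}}\theta.$$
For~$\rho\in(0,1]$ this expression is nonincreasing in~$\theta$, so~$\frac\rho2-\rho^2\le\Psi_\theta(\rho)\le\frac\rho2-1-2\log\rho$. Hence~$\Psi_\theta>0$ in~$(0,\frac12)$ and~$\Psi_\theta(\frac34)<0$. Moreover,
\begin{equation}\label{Psi}
-2\rho\,\Psi'_\theta(\rho)=4\rho^{2\theta}-\rho\ge\tfrac19\qquad\text{for }\rho\in[\tfrac13,1].
\end{equation}
Thus~$\rho_\theta$ is well defined and lies in~$[\frac12,\frac34)$.

Let~$\mathcal I:=\{T:\frac13\le e^{-2sT}\le\frac45\}$. For~$T\in\mathcal I$ we define
$$\delta(T):=e^{nT/2}\omega(e^T),\quad\eta(T):=\frac12e^{-2sT}-V(\omega(e^T)),\quad E(T):=\frac1s\log\frac{\cW_{\Omega_{e^T}}(\omega)}{\mu_\star}.$$
In~$\mathcal I$ we have~$T\asymp\frac1s$. Hence, by Proposition~\ref{prop:tail},
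\begin{equation}\label{slow}
|\log y(T)|\le C|\log s|,\qquad|(\log y)^{(k)}|\le Cs\ \text{ in }[T,+\infty)\ \text{ for }k=1,2,3.
\end{equation}
Consequently,
\begin{equation}\label{delta}
\delta^2=e^{-nT}s^{O(1)},\qquad(\delta^2)'=(-n+O(s))\,\delta^2,\qquad(\delta^2)''=(n^2+O(s))\,\delta^2.
\end{equation}
In particular, $\delta$ is smaller than any power of~$s$. Next, with~$\rho:=e^{-2sT}$, we have~$\sigma\log\omega(e^T)=2\log\rho+O(s|\log s|)$ and
$$\eta'=-s\rho+\sigma\,\omega(e^T)^{q-2}\,(n-y'/y)=s\big(4\rho^{2\theta}-\rho+o(1)\big).$$
Recalling~\eqref{Psi}, we obtain
\begin{equation}\label{eta}
\eta=\Psi_\theta(e^{-2sT})+O(s|\log s|),\qquad\eta'\asymp s,\qquad\eta''=O(s^2).
\end{equation}

The following expansion is the central computation of the paper.

\begin{proposition}\label{prop:red}
Let~$k_s:=\int_{\Sigma_1}|x|^{-2n}\big/\int_{\R^n}\omega^2\asymp1$. In~$\mathcal I$ we have
\begin{align}
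E&=-\frac{\delta^2}s\big(k_s\eta+O(s)\big),\qquad E'=\frac{\delta^2}s\big(nk_s\eta+O(s)\big),\label{E01}\\
E''+nE'&=\frac{\delta^2}s\big(nk_s\eta'+O(s|\eta|+s^2)\big).\label{E2}
\end{align}
Moreover, let~$\Omega:=\Omega_{e^T}$, $Y(T):=X_{\R^n}(\omega)-X_\Omega(\omega)$ and~$N_T(x):=e^{nT/2}(\cN\omega)(e^Tx)$ for~$x\in\Sigma_1$. Then, for~$l=0,1,2$,
\begin{equation}\label{NT}
|Y^{(l)}|\le C\frac{\delta^2}s,\qquad\big\||x|^s\partial_T^lN_T\big\|_{L^2(\Sigma_1)}\le C(|\eta|+s)\,\delta.
\end{equation}
\end{proposition}

\begin{proof}
Let~$\mathcal C$ be the space of~$C^1$ functions on~$\Sigma_1$ with norm~$\sup|x|^{3n/4}(|f|+|x||\nabla f|)$. For~$f\in\mathcal C$ and~$x\in\Sigma_1$, we define~$\mathcal Rf$ by
$$\int_{\Sigma_1}(f(x)-f(z))K(x-z)\,dz=\frac12f(x)+s\,\mathcal Rf(x).$$
We split the integral as in~\eqref{split}, with~$B:=B_{|x|/2}(x)$. The integral of~$K(x-\cdot)$ over~$\{z_n<x_n\}\setminus B$ is~$(\frac12+O(s))|x|^{-2s}$. The rest of~$\Sigma_1\setminus B$ lies in a slab of thickness at most~$|x|$, and contributes~$O(s|x|^{-2s})$. Therefore
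\begin{equation}\label{Rb}
|\mathcal Rf(x)|\le C\|f\|_{\mathcal C}\,L(x)\,|x|^{-3n/4}.
\end{equation}

Now let
$$U_T(x):=\frac{\omega(e^Tx)}{\omega(e^T)}=|x|^{-n}\,\frac{y(T+\log|x|)}{y(T)},\qquad x\in\Sigma_1.$$
By~\eqref{slow}, we have~$|\log(|x|^nU_T)|\le Cs\log|x|$ and~$|\partial_T^l\log U_T|\le Cs$ for~$l=1,2$. For the same reason, $U_T-|x|^{-n}$, $\partial_TU_T$ and~$\partial^2_TU_T$ are~$O(s)$ in~$\mathcal C$. Since
$$\cN\omega(x)=V(\omega(x))\,\omega(x)-\int_\Sigma(\omega(x)-\omega(z))K(x-z)\,dz,$$
a change of scale gives
$$N_T=\delta\,(-\eta U_T+sZ_T),\qquad Z_T:=\omega(e^T)^{q-2}\,\frac{U_T^{q-1}-U_T}{s\theta}-e^{-2sT}\,\mathcal RU_T.$$
By~\eqref{Rb} and the bounds on~$U_T$, we have~$|Z_T|\le CL|x|^{-3n/4}$, and the first two derivatives of~$Z_T$ in~$T$ satisfy this bound with an extra factor~$s$. With~\eqref{delta} and~\eqref{eta}, this proves the second estimate in~\eqref{NT}. The same change of scale gives the first one.

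Let~$M_\star:=\int_{\R^n}\omega^2$. Then~$X_{\R^n}(\omega)=(0,M_\star,0)$, and at this point~$\nabla\Theta=M_\star^{-1}(1,\frac2n,-1)$. So, up to an error which is~$O(\delta^4/s^2)$ together with two derivatives, $-sM_\star E$ equals
$$s\Big(Y_1+\frac2nY_2-Y_3\Big)=[\omega]^2_\Sigma-\int_\Sigma V(\omega)\omega^2+\frac{2s}n\int_\Sigma\omega^q=-\int_\Sigma\omega\,\cN\omega+\frac{2s}n\int_\Sigma\omega^q=\delta^2R,$$
where
$$R:=\eta\int_{\Sigma_1}U_T^2+s\int_{\Sigma_1}\Big(\frac2n\,\omega(e^T)^{q-2}U_T^q-U_TZ_T\Big).$$
The first integral is~$k_sM_\star+O(s)$ and the second is~$O(1)$. The first two derivatives of both are~$O(s)$. Hence, by~\eqref{eta},
$$R=k_sM_\star\eta+O(s),\qquad R'=k_sM_\star\eta'+O(s|\eta|+s^2),\qquad R''=O(s|\eta|+s^2).$$
By~\eqref{delta},
$$(\delta^2R)'=\delta^2\big(R'-nR+O(s|R|)\big),\quad(\delta^2R)''+n(\delta^2R)'=\delta^2\big(R''-nR'+O(s|R|+s|R'|)\big).$$
These relations give~\eqref{E01} and~\eqref{E2}.
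\end{proof}

We can now locate the peak to leading order.

\begin{proposition}\label{prop:loc}
Let~$u$ be as in Proposition~\ref{prop:conv}, with~$d<+\infty$. Then
$$d^{-2s}=\rho_\theta+o(1)\qquad\text{and}\qquad\log(\mu_\star/\mu_+)=d^{-n+o(1)}.$$
\end{proposition}

\begin{proof}
\noindent{\bf Step 1. The ground state as a competitor in~$\R^n$.}
The Neumann condition reads~$u=a_s^{-1}\dd^{2s}\,K*(u\one_\Omega)$ in~$\Sigma$. Therefore
\begin{equation}\label{ext}
|\nabla u|\le\frac{Cu}\dd\qquad\text{and}\qquad u(x)\ge cs\,\dd(x)^{2s}|x|^{-n-2s}\qquad\text{in }\Sigma.
\end{equation}
By the gradient bound, the pairs with~$|x-z|\le\frac12\max\{\dd(x),\dd(z)\}$ contribute to~$[u]^2_\Sigma$ at most~$Cs\int_\Sigma\dd^{-2s}u^2$. For the other pairs we use~$(u(x)-u(z))^2\le u^2(x)+u^2(z)$. By~\eqref{mass}, the integral of~$K(x-\cdot)$ over~$\Sigma\setminus B_{\dd(x)/2}(x)$ is~$(\frac12+O(s))\dd(x)^{-2s}$. Hence
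$$[u]^2_\Sigma\le\Big(\frac12+Cs\Big)\int_\Sigma\dd^{-2s}u^2.$$
Let~$M:=\int_\Omega u^2$, and let~$e_1$, $e_2$, $e_3$ be the quotients of~$[u]^2_\Sigma$, $\int_\Sigma u^2$, $\int_\Sigma u^q$ by~$M$. By~\eqref{upper}, $e_3\le e_2=o(1)$. So
\begin{align*}
\log\frac{\cW_{\R^n}(u)}{\cW_\Omega(u)}&=\log(1+e_1)-\Big(1-\frac{2s}n\Big)\log(1+e_2)+\frac2{q\theta}\log\frac{1+e_2}{1+e_3}\\
&\le e_1-(1-o(1))e_2+\frac{e_2-e_3}\theta.
\end{align*}
We conclude that
\begin{equation}\label{gain}
0\le M\log\frac{\mu_\star}{\mu_+}\le\int_\Sigma\Big[\Big(\frac12+Cs\Big)\dd^{-2s}-V(u)+o(1)\Big]u^2.
\end{equation}
By~\eqref{Vb} and~\eqref{upper}, for each fixed~$\alpha\in(0,1)$ the integrand is at most
\begin{equation}\label{crude}
C_\alpha(1+\dd^{-2s})|x|^{\alpha-2n}.
\end{equation}

\noindent{\bf Step 2. The peak is not too far.}
Fix a small~$\epsilon>0$, and let~$e^{-2sT}=\rho_\theta-\epsilon$. By~\eqref{Psi}, \eqref{eta}, \eqref{E01}, \eqref{gain} and~\eqref{crude},
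\begin{equation}\label{twosided}
c\,\epsilon\,\delta^2(T)\le-sE(T)\le\log\frac{\mu_\star}{\mu_+}\le C_\alpha d^{\alpha-n}.
\end{equation}
We raise this to the power~$2s$ and use~\eqref{delta}. Since~$\epsilon$ and~$\alpha$ are arbitrary, we get~$\rho:=d^{-2s}\ge\rho_\theta-o(1)$. In particular, $d\le e^{1/s}$.

\noindent{\bf Step 3. The peak is not too close.}
Fix again a small~$\epsilon>0$, and let
$$\Sigma':=\{x\in\Sigma:\ \dd(x)\ge de^{-\epsilon/s},\ |x|\le de^{\epsilon/s}\}.$$
By~\eqref{ext}, we have~$\int_{\Sigma'}u^2\ge cs^2d^{-n}$, and~$\sigma\log u\ge2\log\rho-5\epsilon$ in~$\Sigma'$. Also, $\dd^{-2s}\le e^{2\epsilon}\rho$ in~$\Sigma'$. Thus, in~$\Sigma'$, the bracket in~\eqref{gain} is at most~$\Psi_\theta(\rho)+C\epsilon$.

By~\eqref{crude} with~$\alpha:=\epsilon/4$, the set~$\Sigma\setminus\Sigma'$ contributes to~\eqref{gain} at most
$$C_\epsilon\,d^{\alpha-n}e^{-\epsilon/(2s)}\le C_\epsilon\,d^{-n}e^{-\epsilon/(4s)}=o(s^2d^{-n}).$$
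The whole integral is nonnegative, so~$\Psi_\theta(\rho)\ge-C\epsilon-o(1)$. By~\eqref{Psi} and Step~2, $\rho=\rho_\theta+o(1)$. The second claim now follows from~\eqref{twosided}.
\end{proof}

\section{The second variation and proof of Theorem~\ref{th:shape}}\label{sec:sec}

In this section~$\Omega=\Omega_d$, with~$d=e^T$ and~$[T-1,T+1]\subset\mathcal I$. We write
$$\delta:=\delta(T),\qquad\rr:=\frac{(|\eta(T)|+s)\,\delta}{\sqrt s},\qquad\omega_t(x):=\omega(e^tx).$$
Replacing~$\omega$ by~$\omega_t$ is equivalent to moving the boundary from distance~$e^T$ to distance~$e^{T+t}$.

Since~$H''$ is not uniformly bounded near zero, we modify~$H$ in a range which the minimizers never reach. We fix~$\gamma\in(\frac{3n}4,n)$, to be chosen in Lemma~\ref{lem:coer} in dependence of~$n$ only. By Propositions~\ref{prop:conv} and~\ref{prop:loc} and Lemma~\ref{lem:lower}, there are functions~$\underline b=c\beta_{n+1}$ and~$\overline b=C\beta_\gamma$ with the following property. If~$u$ is as in Proposition~\ref{prop:conv}, or~$u=\omega$, then
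$$2\underline b\le A\,u(e^t\cdot+a)\le\tfrac12\overline b\qquad\text{whenever }|\log A|,\ |t|,\ |a|\le2,$$
in the domain of the transformed function. Let~$\widehat H(x,\cdot)$ be the~$C^2$ function on~$\R$ that agrees with~$H$ on~$[\underline b(x),\overline b(x)]$ and is quadratic on each side of this interval. Then
\begin{equation}\label{Hhat}
\widehat H''(x,v)=H''(\hat v)=O(L(x)),
\end{equation}
where~$\hat v$ is the point of the interval closest to~$v$. We define~$X$ as~$X_\Omega$, with~$\widehat H$ in place of~$H$, and we set
$$\cF:=\Theta\circ X,\qquad\cG(t,\psi):=\cF(\omega_t+\psi).$$
At the minimizers considered above, the first two variations of~$\cF$ and of~$\frac1s\log\cW_\Omega$ coincide. Also, $\cG(t,0)=E(T+t)+\frac1s\log\mu_\star$.

To obtain estimates that are uniform up to~$\theta=1$, we use two norms. With~$\cQ$ as in~\eqref{hardy} and~$\varpi:=\jx^{-2s}\min\{L,\frac1s\}$, let
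$$\|\phi\|^2:=\cQ(\phi)+\int_\Omega\varpi\,\phi^2,\qquad\|\phi\|_*^2:=\cQ(\phi)+\int_\Omega\frac{L^2}\varpi\,\phi^2.$$
In this section, all functions have a finite norm~$\|\cdot\|_*$. We have~$\|\phi\|\le\|\phi\|_*$, $\int_\Omega L|\psi\phi|\le\|\psi\|_*\|\phi\|$ and~$X_1(\phi)=\cQ(\phi)+\int_\Omega O(L)\phi^2$. Hence, by~\eqref{Hhat}, for every~$v$,
\begin{equation}\label{X2}
|X''(v)[\psi,\phi]|\le C\|\psi\|_*\|\phi\|.
\end{equation}
Since~$|\xi|^{2s}-1\le s|\xi|^2$, Plancherel's theorem gives
$$\cQ(f)\le\int_{\R^n}|\nabla f|^2+\frac1s\int_\Sigma f^2+C\int_\Omega Lf^2.$$
By~\eqref{upper}, \eqref{tail} and~\eqref{Hb}, it follows that, for~$|t|\le1$ and~$l=0,1,2$,
\begin{equation}\label{X1}
|\partial_t^l\omega_t|\le C\omega_t,\qquad\|\partial^l_t\omega_t\|_*\le C,\qquad|\partial_t^lX'(\omega_t)\phi|\le C\|\phi\|.
\end{equation}

\begin{lemma}\label{lem:err}
If~$|t|\le1$ and~$\|\psi\|_*\le c$, then, for~$l=0,1,2$,
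\begin{align}
|\partial_t^l\cF'(\omega_t)\phi|&\le C\rr\,\|\phi\|,\label{res}\\
|\partial^l_t\cG(t,\psi)-\partial^l_t\cG(t,0)|&\le C(\rr+\|\psi\|_*)\|\psi\|_*,\label{err1}\\
|\partial_t\partial_\psi\cG(t,\psi)\phi|&\le C(\rr+\|\psi\|_*)\|\phi\|.\label{err2}
\end{align}
\end{lemma}

\begin{proof}
The function~$\omega_t$ is a minimizer in~$\R^n$. By its equation and~\eqref{green},
$$\nabla\Theta(X_{\R^n}(\omega_t))\cdot X'(\omega_t)\phi=\frac2{s\,\cE_{\R^n}(\omega_t)}\int_\Sigma\phi\,\cN\omega_t.$$
Here~$\cN\omega_t(e^Tx)=e^{2st-n(T+t)/2}N_{T+t}(x)$, and~$d^{2s}\le3$. So, by~\eqref{hardy} and~\eqref{NT}, the right side and its first two derivatives in~$t$ are~$O(\rr\|\phi\|)$. The difference~$X_{\R^n}(\omega_t)-X(\omega_t)$ is a linear function of~$Y(T+t)$, with coefficients that are uniformly smooth in~$t$. It is therefore~$O(\delta^2/s)=O(\rr)$, together with two derivatives. This and~\eqref{X1} prove~\eqref{res}.

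Next we claim that, for~$l=0,1,2$,
$$\big|\widehat H^{(l)}(x,\omega_t+\psi)-H^{(l)}(\omega_t)-H^{(l+1)}(\omega_t)\psi\big|\le CL\,\omega_t^{-l}\psi^2,$$
and that~$|\widehat H''(x,\omega_t+\psi)-H''(\omega_t)|\le CL\,\omega_t^{-1}|\psi|$. Where~$|\psi|\le\omega_t/2$, this is Taylor's formula with~\eqref{Hb}. Elsewhere it follows from~\eqref{Hb} and~\eqref{Hhat}. Let
$$\Delta:=X(\omega_t+\psi)-X(\omega_t),\qquad\Delta_2:=\Delta-X'(\omega_t)\psi.$$
Since~$X_1$ and~$X_2$ are quadratic, the claim, \eqref{X2} and~\eqref{X1} give
\begin{gather*}
|\partial_t^l\Delta_2|\le C\|\psi\|_*^2\quad\text{and}\quad|\partial_t^l\Delta|\le C\|\psi\|_*\qquad(l\le2),\\
\big|\partial_t^l\big(X'(\omega_t+\psi)-X'(\omega_t)\big)\phi\big|\le C\|\psi\|_*\|\phi\|\qquad(l\le1).
\end{gather*}
Writing~$X^t:=X(\omega_t)$, we have
\begin{align*}
\cG(t,\psi)-\cG(t,0)={}&\cF'(\omega_t)\psi+\nabla\Theta(X^t)\cdot\Delta_2+\int_0^1(1-r)\,\nabla^2\Theta(X^t+r\Delta)[\Delta,\Delta]\,dr,\\
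\partial_\psi\cG(t,\psi)\phi={}&\cF'(\omega_t)\phi+\big(\nabla\Theta(X^t+\Delta)-\nabla\Theta(X^t)\big)\cdot X'(\omega_t)\phi\\
&+\nabla\Theta(X^t+\Delta)\cdot\big(X'(\omega_t+\psi)-X'(\omega_t)\big)\phi.
\end{align*}
Differentiating in~$t$ and using~\eqref{res}, we obtain~\eqref{err1} and~\eqref{err2}.
\end{proof}

We now turn to coercivity. Let~$\mathcal S:\R^n\to\mathbb S^n$ be the stereographic projection with conformal factor~$J(x):=\frac{2\ell_n}{\ell_n^2+|x|^2}$, so that~$\omega_0$ is a multiple of~$J^{n/2}$. Given~$f\in\dot H^s(\R^n)$, we write~$f=J^{\frac{n-2s}2}\sum_kf_k\circ\mathcal S$, where~$f_k$ is a spherical harmonic of degree~$k$. Then (see~\cite{Be93,CFW})
\begin{equation}\label{sph}
\cE_{\R^n}(f)=\sum_k\Lambda_k\|f_k\|^2_{L^2(\mathbb S^n)},\qquad\int_{\R^n}J^{2s}f^2=\sum_k\|f_k\|_{L^2(\mathbb S^n)}^2,
\end{equation}
where~$\Lambda_k:=\Gamma(k+\frac n2+s)/\Gamma(k+\frac n2-s)$. We take an orthonormal basis~$\chi_0,\dots,\chi_{n+1}$ of the harmonics of degree at most~$1$, and we define
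$$\Pi\phi:=\Big(\int_{\R^n}\phi\,J^{\frac{n+2s}2}\,\chi_i\circ\mathcal S\Big)_{i=0}^{n+1}\in\R^{n+2}.$$
By~\eqref{hardy}, $|\Pi\phi|\le C\int_{\R^n}|\phi|\beta_n\le C\|\phi\|$ and~$|\Pi(\phi\one_\Sigma)|=o(1)\|\phi\|$. For~$s=0$, the map~$\Pi$ is an isomorphism on the span of
\begin{equation}\label{gen}
\omega_0,\quad x\cdot\nabla\omega_0,\quad\partial_{x_1}\omega_0,\ \dots,\ \partial_{x_n}\omega_0,
\end{equation}
because this is also the span of the functions~$J^{n/2}\chi_i\circ\mathcal S$.

\begin{lemma}\label{lem:coer}
If~$\gamma$ is close enough to~$n$ and~$\|v-\omega\|_*=o(1)$, then
$$\cF''(v)[\phi,\phi]\ge c\|\phi\|^2-C|\Pi\phi|^2.$$
\end{lemma}

\begin{proof}
\noindent{\bf Step 1. A model form.}
Let
$$\cQ_1(\phi):=\frac1s\Big(\cE_\Omega(\phi)-\Lambda_1\int_\Omega J^{2s}\phi^2\Big)=\cQ(\phi)+\int_\Omega\jx^{-2s}\Big(\frac{1-\jx^{-2s}}s+O(1)\Big)\phi^2.$$
The second expression shows that
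$$c\|\phi\|^2-C\int_\Omega J^{2s}\phi^2\le\cQ_1(\phi)\le C\|\phi\|^2.$$
On the other hand, $\Lambda_0=\Lambda_1-O(s)$, and~$\Lambda_k\ge(1+cs\log(k+2))\Lambda_1$ for~$k\ge2$. So~\eqref{dir} and~\eqref{sph}, used with~$f:=\phi\one_\Omega$, give
$$\cQ_1(\phi)\ge c\sum_k\log(k+2)\,\|f_k\|_{L^2(\mathbb S^n)}^2-C|\Pi f|^2.$$
Combining these bounds, we find~$c_1>0$, independent of~$\gamma$, such that
\begin{equation}\label{model}
\cQ_1(\phi)\ge c_1\|\phi\|^2-C|\Pi\phi|^2,\qquad\sum_k\log(k+2)\,\|f_k\|^2_{L^2(\mathbb S^n)}\le C\|\phi\|^2.
\end{equation}

\noindent{\bf Step 2. The structure of~$\cF''$.}
We have~$X(v)\to(0,M_0,0)$, with~$M_0:=\int\omega_0^2$. Let~$M:=X_2(v)$, $P:=M+\frac{qs\theta}2X_3(v)$ and~$\xi:=X'(v)\phi\in\R^3$. A direct computation gives
\begin{equation}\label{hess}
\cF''(v)[\phi,\phi]=\frac2{s\,\cE_\Omega(v)}\Big(\cE_\Omega(\phi)-\int_\Omega\cV\phi^2\Big)+\nabla^2\Theta(X(v))[\xi,\xi],
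\end{equation}
where
$$\cV:=\frac{\cE_\Omega(v)}M\,V(A\hat v),\qquad\frac{\cE_\Omega(v)}M=1+o(s),\qquad A:=\Big(\frac{(q-1)M}P\Big)^{\frac1{q-2}}\to e.$$
By~\eqref{X2}, \eqref{X1} and~\eqref{res}, we have~$|\xi|\le C\|\phi\|$ and
$$\xi_1+\tfrac2n\xi_2-\xi_3=M_0\,\cF'(\omega)\phi+o(1)\|\phi\|=o(1)\|\phi\|.$$
Hence, up to~$o(1)\|\phi\|^2$, the last term in~\eqref{hess} equals
$$\nabla^2\Theta_0(0,M_0,0)[\xi,\xi]=-\frac2{M_0^2}\Big((\xi_1-\xi_3)\xi_2+\frac{\xi_2^2}n\Big)=\frac{2\xi_2^2}{nM_0^2}+o(1)\|\phi\|^2.$$
In view of~\eqref{model}, it remains to prove that
\begin{equation}\label{left}
\int_\Omega g\,\phi^2\le\frac{c_1}2\|\phi\|^2,\qquad\text{where }g:=\frac{\cV-\Lambda_1J^{2s}}s.
\end{equation}

\noindent{\bf Step 3. Proof of~\eqref{left}.}
By~\eqref{Vb} and the bound~$\hat v\le\overline b$, we have~$\cV\le(1+C_\gamma s)\jx^{-4s\gamma/n}$. Thus
$$g\le\jx^{-3s}\Big(C_\gamma+4\Big(1-\frac\gamma n\Big)\log\jx\Big).$$
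We choose~$\gamma$ with~$4(1-\frac\gamma n)\le\frac{c_1}8$. Since~$\jx^{-s}\log\jx\le\min\{L,\frac1s\}$, we obtain~$g\le\frac{c_1}4\varpi$ outside a fixed ball~$B_R$.

In~$B_R$ the function~$g$ is uniformly bounded, and we claim that it tends to zero in measure. Indeed, $\frac4n\log\omega_0-2\log J$ is constant. So the function~$\frac1s(V(\omega)-\Lambda_0J^{2s})$, which is~$O(L)$, tends to a constant locally in measure. Its integral against~$\omega J^{\frac{n-2s}2}$ vanishes, because~$(-\Delta)^sJ^{\frac{n-2s}2}=\Lambda_0J^{\frac{n+2s}2}$. Hence the constant is zero. The claim follows, since both~$\frac1s(\cV-V(\omega))$ and~$\frac1s(\Lambda_1-\Lambda_0)J^{2s}$ tend to~$\frac4n$ in measure in~$B_R$.

Finally, we split~$f$ into the harmonics of degree at most~$N$, whose sum is bounded pointwise by~$C_N\|\phi\|$, and the remaining ones. By~\eqref{model},
$$\int_{B_R}|g|\,\phi^2\le\Big(C_N\,o(1)+\frac C{\log N}\Big)\|\phi\|^2.$$
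Choosing~$N$ large, we obtain~\eqref{left}.
\end{proof}

\begin{proposition}\label{prop:fine}
Every normalized minimizer in a halfspace, translated as in Proposition~\ref{prop:conv}, can be brought by a multiplication, a dilation and a translation, all tending to the identity, to a minimizer~$u=\omega+\psi$ in~$\Omega_{e^T}$ such that~$\Pi\psi=0$. Moreover,
\begin{equation}\label{fine}
|\eta(T)|\le Cs,\qquad\|\psi\|_*\le C\sqrt s\,\delta,\qquad|E'(T)|\le Cs\delta^2,\qquad E''(T)\ge c\delta^2.
\end{equation}
\end{proposition}

\begin{proof}
Let~$\tilde u$ be the given minimizer. We consider the maps
$$(A,t,a)\mapsto\Pi\big(A\,\tilde u(e^t\cdot+a)-\omega\big).$$
Changing variables in the integrals, we see that they converge in~$C^1$ near~$(1,0,0)$, because~$\tilde u$ and~$\omega$ tend to~$\omega_0$ in~$L^2$. The limit map vanishes at~$(1,0,0)$, and its differential there is invertible, by~\eqref{gen}. So these maps have a zero that tends to~$(1,0,0)$. This defines~$u$, $\psi$ and~$T$. By Proposition~\ref{prop:loc} and~\eqref{eta}, we have~$[T-1,T+1]\subset\mathcal I$ and~$\eta(T)=o(1)$.

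We check that~$\|\psi\|_*=o(1)$. By dominated convergence, $\int_\Omega L^2\varpi^{-1}\psi^2\to0$, so it suffices to show that~$X_1(\psi)\to0$. By~\eqref{green},
$$X_1(\psi)=X_1(u)-X_1(\omega)-\frac2s\int_\Omega(V(\omega)-1)\,\omega\psi-\frac2s\int_\Sigma\psi\,\cN\omega.$$
The first two terms tend to zero by the normalization and~\eqref{NT}. So does the third, since~$V(\omega)-1=O(sL)$, and so does the last, by~\eqref{NT}.

We can now apply Lemma~\ref{lem:coer} along the segment from~$\omega$ to~$u$. With~\eqref{res}, it gives
$$0=\cF'(u)\psi\ge\cF'(\omega)\psi+c\|\psi\|^2\ge-C\rr\|\psi\|+c\|\psi\|^2.$$
Hence~$\|\psi\|\le C\rr$. For~$|x|\le d^8$ we have~$L^2/\varpi\le C\varpi$. Also, since~$|\psi|\le C\beta_{3n/4}$,
$$\int_{\{|x|>d^8\}}\frac{L^2}\varpi\,\psi^2\le Cd^{-2n}\le\rr^2.$$
Thus~$\|\psi\|_*\le C\rr$.

Since~$u$ is a critical point, $\partial_t\cG(0,\psi)=0$. By~\eqref{err1}, $|E'(T)|\le C\rr^2$, and by~\eqref{E01} this means that
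$$|\eta(T)|\le Cs+C(|\eta(T)|+s)^2.$$
As~$\eta(T)=o(1)$, we get~$|\eta(T)|\le Cs$, and so~$\rr\le C\sqrt s\,\delta$. This proves the first three bounds in~\eqref{fine}. The last one follows from them, \eqref{eta} and~\eqref{E2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
The first and third claims are contained in Propositions~\ref{prop:conv} and~\ref{prop:loc}. By~\eqref{eta} and~\eqref{fine}, $\Psi_\theta(e^{-2sT})=O(s|\log s|)$. Since~$T=\log d+o(1)$, the second claim follows from~\eqref{Psi}.
\end{proof}

We record the consequence of Lemmata~\ref{lem:err} and~\ref{lem:coer} that drives the last two sections.

\begin{lemma}\label{lem:convex}
Assume that~$\eta(T)=O(s)$, $t=o(1)$, $\|\psi\|_*=O(\sqrt s\,\delta)$ and~$E''(T+t)\ge c\delta^2$. Then, for all~$a\in\R$ and all~$\phi$,
$$\frac{d^2}{dr^2}\Big|_{r=0}\cG(t+ra,\psi+r\phi)\ge c\big(\delta^2a^2+\|\phi\|^2\big)-C|\Pi\phi|^2.$$
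\end{lemma}

\begin{proof}
Here~$\rr+\|\psi\|_*\le C\sqrt s\,\delta$, and~$\|\omega_t+\psi-\omega\|_*=o(1)$ by~\eqref{X1}. By~\eqref{err1}, \eqref{err2} and Lemma~\ref{lem:coer}, the left side is at least
$$(c-Cs)\,\delta^2a^2-C\sqrt s\,\delta\,|a|\,\|\phi\|+c\|\phi\|^2-C|\Pi\phi|^2.$$
The mixed term is absorbed for small~$s$.
\end{proof}

\section{Nondegeneracy and proof of Theorem~\ref{th:nondeg}}\label{sec:non}

\begin{proof}[Proof of Theorem~\ref{th:nondeg}]
We can replace the ground state by the function~$u=\omega+\psi$ of Proposition~\ref{prop:fine}, defined in~$\Omega=\Omega_d$ with~$d=e^T$. Let~$M:=\int_\Omega u^2$ and~$P:=\int_\Omega u^q$. By~\eqref{EL},
\begin{equation}\label{eqnu}
(-\Delta)^su+\nu_1u=\nu_2u^p,\qquad\nu_1:=\frac{(1-\theta)\,\cE_\Omega(u)}{\theta M},\quad\nu_2:=\frac{\cE_\Omega(u)}{\theta P}.
\end{equation}
This is the rescaled form of~\eqref{sub} or~\eqref{crit}, since~$u$ and~$u^p$ are linearly independent. If~$\theta=1$, the terms containing~$\nu_1$ are omitted in what follows. We have to find the kernel in~$\cH_\Omega$ of the form
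$$\mathcal L(w,\phi):=\cE_\Omega(w,\phi)+\int_\Omega(\nu_1-p\nu_2u^{p-1})\,w\phi.$$
The second variation of~$\frac12\cE_\Omega(u)\log\cW_\Omega(\cdot)$ at~$u$ is
\begin{equation}\label{B}
\mathcal B(w,\phi)=\mathcal L(w,\phi)-\frac{2\,\cE_\Omega(u,w)\,\cE_\Omega(u,\phi)}{\cE_\Omega(u)}-\frac{2\nu_1}M\int_\Omega uw\int_\Omega u\phi+\frac{q\nu_2}P\int_\Omega u^pw\int_\Omega u^p\phi.
\end{equation}
It is nonnegative by minimality. We denote its kernel by~$\mathcal Z$.

\noindent{\bf Step 1. The dimension of~$\mathcal Z$ is at most~$n+1$.}
Since~$\cF'(u)=0$, Lemma~\ref{lem:convex} with~$t=0$ gives, for~$w=a\,x\cdot\nabla\omega+\phi$,
$$\frac2{s\,\cE_\Omega(u)}\,\mathcal B(w,w)\ge c\big(\delta^2a^2+\|\phi\|^2\big)-C|\Pi\phi|^2.$$
Both sides are continuous in~$\phi\in\cH_\Omega$, and compactly supported functions are dense in this space. So the inequality holds for all~$\phi\in\cH_\Omega$. Thus~$\mathcal B$ is positive definite on~$\R\,(x\cdot\nabla\omega)\oplus\ker\Pi$. This subspace has codimension~$n+1$, because~$\Pi(x\cdot\nabla\omega)\ne0$ by~\eqref{gen}.

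\noindent{\bf Step 2. A basis of~$\mathcal Z$.}
In this step~$s$ and~$p$ are fixed. Let~$u_h$ be either~$u(\cdot+he_i)$ with~$i<n$, or~$u(e^h(\cdot+de_n)-de_n)$. These are minimizers in~$\Omega$, and~$\|u_h-u\|_*$ tends to zero with~$h$. By Lemma~\ref{lem:coer},
$$0=(\cF'(u_h)-\cF'(u))(u_h-u)\ge c\|u_h-u\|^2-C|\Pi(u_h-u)|^2.$$
The map~$h\mapsto\Pi u_h$ is smooth. Hence the quotients~$w_h:=(u_h-u)/h$ are bounded in the norm~$\|\cdot\|$, which controls~$\cE_\Omega$.

If~$\theta<1$, they are also bounded in~$L^2(\Omega)$. Indeed, $u_h$ solves~\eqref{eqnu} with coefficients~$(1+O(h))\nu_1$ and~$(1+O(h))\nu_2$. Subtracting the equations and testing with~$w_h$,
$$\nu_1\int_\Omega w_h^2\le p\nu_2\int_\Omega\overline b^{\,p-1}w_h^2+C_{s,p}\|w_h\|_{L^2(\Omega)}.$$
This gives the bound, since~$\overline b$ vanishes at infinity and~$w_h$ is bounded in~$L^2$ on bounded subsets of~$\Omega$.

Therefore the derivatives~$\partial_{x_i}u$, for~$i<n$, and~$Du:=(x+de_n)\cdot\nabla u$ belong to~$\cH_\Omega$, as weak limits of~$w_h$. The functional~$\log\cW_\Omega$ is~$C^2$ near~$u$, and each~$u_h$ is a critical point of it. Hence these derivatives lie in~$\mathcal Z$. By homogeneity, so does~$u$.

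These~$n+1$ functions are linearly independent for small~$s$. Indeed, after an integration by parts, we see that~$\Pi u$, $\Pi\partial_{x_i}u$ and~$d^{-1}\Pi Du$ converge, as~$s\searrow0$, to the images of~$\omega_0$, $\partial_{x_i}\omega_0$ and~$\partial_{x_n}\omega_0$. By Step~1,
$$\mathcal Z=\operatorname{span}\{u,\ Du,\ \partial_{x_1}u,\dots,\partial_{x_{n-1}}u\}.$$

\noindent{\bf Step 3. The kernel of~$\mathcal L$.}
Let~$\mathcal L(w,\cdot)=0$. Then~$0=\mathcal L(w,u)=(1-p)\nu_2\int_\Omega u^pw$, so the last term in~\eqref{B} vanishes. Since~$\mathcal B(w,w)\ge0$, the two negative terms vanish as well. Therefore
\begin{equation}\label{orth}
w\in\mathcal Z,\qquad\int_\Omega u^pw=0,\qquad\nu_1\int_\Omega uw=0.
\end{equation}
Conversely, \eqref{orth} and~\eqref{eqnu} give~$\cE_\Omega(u,w)=0$, and then~$\mathcal L(w,\cdot)=\mathcal B(w,\cdot)=0$.

For~$w=a_0u+a_nDu+\sum_{i<n}a_i\partial_{x_i}u$, the two integral conditions in~\eqref{orth} read
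$$a_0=\frac nq\,a_n\qquad\text{and}\qquad\nu_1\Big(a_0-\frac n2\,a_n\Big)=0.$$
If~$\theta<1$, they force~$a_0=a_n=0$, which proves~(i). If~$\theta=1$, they reduce to~$a_0=\frac{n-2s}2a_n$, which proves~(ii).
\end{proof}

\section{Uniqueness and proof of Theorem~\ref{th:uniq}}\label{sec:uni}

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
We take two ground states with the same~$s$ and~$p$. By Proposition~\ref{prop:fine}, we bring them to the form~$u_i=\omega+\psi_i$ in~$\Omega_{e^{T_i}}$, for~$i=1,2$. Let~$t:=T_2-T_1$ and~$\delta:=\delta(T_1)$.

Since~$|\eta(T_i)|\le Cs$ and~$\eta'\asymp s$, we have~$|t|\le C$. So, in the interval between~$T_1$ and~$T_2$, we have~$\eta=O(s)$ and~$\delta(T)\asymp\delta$. By~\eqref{E2}, in this interval,
$$(e^{nT}E')'\ge c\,e^{nT}\delta^2.$$
At the endpoints, $|E'|\le Cs\delta^2$ by~\eqref{fine}. Hence~$|t|\le Cs$ and, by monotonicity, $|E'|\le Cs\delta^2$ in the whole interval. Using~\eqref{E2} again, we get
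\begin{equation}\label{between}
E''\ge c\delta^2\quad\text{between $T_1$ and $T_2$.}
\end{equation}

We now work in~$\Omega_{e^{T_1}}$, where both~$u_1$ and~$u_2(e^t\cdot)$ are minimizers. We write
$$u_2(e^t\cdot)=\omega_t+\psi_1+\phi,\qquad\phi:=\psi_2(e^t\cdot)-\psi_1.$$
A bounded dilation changes the weight~$\jx^{-2s}$ in~\eqref{hardy} by a factor~$1+O(s)$, so it changes the norm~$\|\cdot\|_*$ by at most a constant factor. Thus~$\|\psi_1+r\phi\|_*\le C\sqrt s\,\delta$ for~$r\in[0,1]$. Moreover, $\Pi\psi_1=\Pi\psi_2=0$, and a change of variables gives
$$|\Pi\phi|=|\Pi(\psi_2(e^t\cdot)-\psi_2)|\le C|t|\int_{\R^n}|\psi_2|\,\beta_n\le C\sqrt s\,\delta\,|t|.$$

Let~$G(r):=\cG(rt,\psi_1+r\phi)$. The endpoints of this path are critical points of~$\cF$, so~$G'(0)=G'(1)=0$. On the other hand, by~\eqref{between} and Lemma~\ref{lem:convex},
$$G''(r)\ge(c-Cs)\,\delta^2t^2+c\|\phi\|^2\qquad\text{for all }r\in[0,1].$$
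It follows that~$t=0$ and~$\phi=0$, that is, $T_1=T_2$ and~$u_1=u_2$.

The original ground states~$v_1$ and~$v_2$ are therefore related by~$v_2=A\,v_1(\ell\,\cdot+a)$, where~$A$, $\ell>0$ and the map~$x\mapsto\ell x+a$ preserves~$\R^n_+$. In particular, $a_n=0$. Both functions solve the same equation. For~\eqref{sub} this forces~$A=\ell=1$, and for~\eqref{crit} it forces~$A=\ell^{\frac{n-2s}2}$.
\end{proof}

\end{document}
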